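\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbf s}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\RR}{\mathcal R}
\newcommand{\tT}{\widetilde T}
\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Motivic Chern classes of open quiver loci for string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

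\begin{abstract}
We give a positive formula, as a sum over chained generic pipe dreams, for the equivariant motivic Chern classes of the open quiver loci of any string algebra. Elkin found such formulas for Chern--Schwartz--MacPherson (CSM) classes of type $A$ quivers. Ours holds in $K$-theory and covers quivers of types $A$ and $\widetilde A$ in every orientation, varieties of complexes, and all gentle algebras. This range is optimal: every other quiver with monomial relations, including each Dynkin quiver of type $D$ or $E$, has an orbit whose CSM class admits no positive formula of this kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The locus where a sequence of vector bundle maps drops rank has a cohomology class given by a universal polynomial. Buch and Fulton \cite{BF99} computed these quiver polynomials, which are the equivariant classes of orbit closures for an equioriented type $A$ quiver. Knutson, Miller, and Shimozono \cite{KMS06} found positive formulas for them using lacing diagrams and pipe dreams, and other orientations were treated in \cite{BR07,KKR19}.

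The orbits themselves, or \emph{open quiver loci}, carry finer invariants. These are the equivariant CSM classes \cite{Mac74,Ohm06} and their $K$-theoretic refinement, the \emph{motivic Chern classes} \cite{BSY10,FRW21,AMSS24}. Rim\'anyi \cite{R20} gave localization formulas for both, for all Dynkin quivers. In equioriented type $A$, Elkin \cite[Theorem 5.12]{E25} wrote the CSM class as a sum over \emph{chained generic pipe dreams} (CGPDs), built from the tiles of Knutson and Zinn-Justin \cite{KZJ25}. A CGPD has one tile for each matrix entry, and an entry of torus weight $w$ contributes $w$, $\hbar$, or $w+\hbar$. Elkin then extended the formula to every orientation of type $A$ \cite[Theorems 13 and 15]{E26}. Both papers work in cohomology and rely on the Zelevinsky map. Two questions remain: whether there is a $K$-theoretic version, as suggested in \cite[Remark 5.7]{E25}, and for which quivers a formula of this kind exists.

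We answer both. Our first main result, Theorem \ref{thm:cgpd}, is a positive CGPD formula for the motivic Chern classes of the open quiver loci of an arbitrary string algebra. Each diagram contributes a product of tile weights, multiplied by the probability that an explicit sorting process produces the required laces. In cohomology the probabilities are $0$ or $1$ (Corollary \ref{cor:csm}). For quivers of types $A$ and $\widetilde A$, in any orientation, they can be absorbed into the tile weights even in $K$-theory (Theorem \ref{thm:colored}).

Our second main result, Theorem \ref{thm:sharp}, shows that string algebras are the only quivers with monomial relations for which such a positive formula exists, even in cohomology. In particular, Elkin's theorem has no positive extension to types $D$ and $E$. We do not give a signed formula in those types. Also, when band modules occur our loci are families of orbits, and we do not compute the classes of individual members of these families.

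The proofs do not use the Zelevinsky map. We instead attach flags to a representation by a variant of the functorial filtrations of Gelfand and Ponomarev \cite{GP68}. The Demazure--Lusztig recursion we use is modeled on \cite{AMSS24}; see \cite{RW21} for its use on square-zero Borel orbits. Lemma \ref{lem:glue} is a polynomial form of the Hecke duality of \cite{AMSS24}, and the sorting process resembles the reduction defining class polynomials of Hecke algebras \cite{HN14}. The tile weights come from the stochastic colored vertex model \cite{BW22}, which has been applied to motivic classes of Schubert cells and positroid varieties in \cite{KZJ21,BBHS25,SXZ26}.

\section{Quiver preliminaries}

\subsection{String algebras}
Let $Q$ be a finite quiver and $I\subseteq \C Q$ an ideal generated by paths of length at least two. Following \cite{CB18}, we call $\C Q/I$ a \textbf{string algebra} if
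\begin{itemize}
\item each vertex is the head of at most two arrows and the tail of at most two arrows, and
\item for each arrow $a$, at most one arrow $b$ gives a path $ba\notin I$, and at most one gives a path $ab\notin I$.
\end{itemize}
The algebra need not be finite-dimensional. A connected quiver with $I=0$ qualifies exactly when its graph is a path (type $A$) or a cycle (type $\widetilde A$, including a single loop).

For a string algebra, one can give each vertex $u$ two \textbf{sides} $u^+,u^-$ and attach each end of each arrow to a side, with the following properties \cite[Section 2]{CB18}. At most one arrow leaves each side, at most one arrives at each side, and $ba\in I$ whenever $a$ arrives at the side that $b$ leaves. We fix such a choice.

Fix spaces $V_u=\C^{d_u}$ with standard bases $e_1,e_2,\dots$. For a side $h$ of $u$, write $V_h=V_u$ and $d_h=d_u$, and let $\bar h$ be the other side of $u$. If an arrow leaves $h$, let $h'$ be the side where it arrives; otherwise put $V_{h'}=0$. Define
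\[
Hom=\prod_h\Hom(V_h,V_{h'}),\qquad X=\{\phi\in Hom : \phi_{h'}\phi_h=0\text{ for all }h\}.
\]
Then $X$ is the representation variety of the string algebra having only the relations forced by the sides. It contains the representations of $\C Q/I$.

The group $\prod_h GL(V_h)$ acts on $Hom$ and preserves $X$, as does the torus that rescales each arrow. We name the characters so that the coefficient of $e_j$ in $\phi_h(e_p)$ has weight
\begin{equation}\label{eq:weight}
w=t_h+x_{h,p}-x_{h',j},\qquad\text{and we put } z=e^{-w}.
\end{equation}
The base change group $GL=\prod_u GL(V_u)$ sits diagonally in $\prod_hGL(V_h)$, and we call its characters $x_{u,p}$. We use two specializations of the side variables:
\[
\rho_0:\ x_{u^\pm,p}\mapsto x_{u,p},\qquad\qquad
\rho:\ x_{u^+,p}\mapsto x_{u,p},\quad x_{u^-,p}\mapsto x_{u,d_u+1-p}.
\]

\subsection{Laces and open quiver loci}
A \textbf{position} is a pair $(h,p)$ with $1\le p\le d_h$. A \textbf{matching} $m$ is a set of edges, each running from a position of some side $h$ (its tail) to a position of $h'$ (its head), in which no position is used twice.

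Gluing $(u^+,p)$ to $(u^-,d_u+1-p)$ to form a \textbf{dot} turns $m$ into a \textbf{lacing diagram}. Its dots are marked by vertices of $Q$ and its edges by arrows. Its components, the \textbf{laces}, are paths (open laces) or cycles (closed laces). Each closed lace covers a unique primitive one. The \textbf{lace array} $\s(m)$ counts the copies of each open lace and each primitive closed lace, where a $k$-fold cover counts as $k$ copies.

An open lace defines a \emph{string module}, with $\C$ at each dot and identity maps along the edges. A primitive closed lace defines \emph{band modules}, with $\C^k$ at each dot, an invertible Jordan block along one edge, and identity maps along the others.

\begin{theorem}[\cite{BR87}; {\cite[Theorems 1.1, 1.2, 1.4]{CB18}}]\label{thm:class}
Every $\phi\in X$ is isomorphic to a direct sum of string modules and band modules. The summands determine their laces and are unique up to isomorphism and order.
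\end{theorem}

Counting a band module as $k$ copies of its lace, we obtain the lace array of $\phi$.

\begin{definition}
The \textbf{open quiver locus} $\Omega^\circ_\s$ is the set of $\phi\in X$ with lace array $\s$.
\end{definition}

These loci are invariant under $GL$ and under rescaling the arrows, and the representations of $\C Q/I$ form a union of them. If $\s$ has no closed laces, as always in type $A$, then $\Omega^\circ_\s$ is a single orbit. In general it is defined by strict rank conditions, as the proof of Theorem \ref{thm:component} will show.

\section{Motivic Chern class preliminaries}

Let $\mC(Z)$ denote the torus-equivariant motivic Chern class of an invariant constructible set $Z\subseteq Hom$, with parameter $y=-q$. It is a Laurent polynomial in the exponentials of the characters, with coefficients in $\Z[q]$. More generally, $\mC$ is defined for equivariant morphisms to a smooth variety. It is additive, multiplicative on products, and compatible with open restriction and proper pushforward. On the identity of a smooth variety it equals $\sum_i(-q)^i\Lambda^iT^*$. See \cite[Section 2]{FRW21} and \cite[Theorem 4.2]{AMSS24}. On a line of weight $w$,
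\begin{equation}\label{eq:line}
\mC(\{0\})=1-z,\qquad \mC(\C^\times)=(1-q)z,\qquad \mC(\C)=1-qz.
\end{equation}

If we put $q=e^{-\hbar}$, the expansion of $\mC(Z)$ begins in degree $\dim Hom$, and the term of that degree is the homogenized CSM class $\csm(Z)$ used in \cite{E25}. Indeed, by additivity it suffices to check this for the proper pushforward of a smooth variety, where it follows from Riemann--Roch. The three classes in \eqref{eq:line} become $w$, $\hbar$, and $w+\hbar$.

Suppose $GL_d$ acts linearly on $Hom$, and $Z$ is invariant under a standard parabolic subgroup $P$ with Young subgroup $Y\subseteq\Sym_d$. Localization on $GL_d/P$ gives
\begin{equation}\label{eq:ind}
\mC(GL_d\times_PZ\to Hom)=\sum_{\sigma\in\Sym_d/Y}\sigma\big(\Delta_P\mC(Z)\big),\qquad
\Delta_P=\prod\frac{1-qe^{x_j-x_i}}{1-e^{x_j-x_i}},
\end{equation}
where the product is over $i<j$ in different blocks. The same holds for products of general linear groups, and for induction between parabolic subgroups. A bijective morphism in characteristic zero is a piecewise isomorphism. So if the map in \eqref{eq:ind} is injective, the left side is the class of its image.

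With $\xi=e^{x_i-x_{i+1}}$, the \textbf{Demazure--Lusztig operators} are
\[
T_i=\frac{(1-q\xi)s_i-(1-q)}{1-\xi},\qquad
\tT_i=T_i+1-q=\frac{(1-q\xi)s_i-(1-q)\xi}{1-\xi}.
\]
Each family satisfies the braid relations, so $T_\sigma$ and $\tT_\sigma$ are defined, and $T_i\tT_i=q$. On $s_i$-symmetric functions, $T_i=q$ and $\tT_i=1$. The operator $1+T_i$ is induction from the Borel subgroup $B$ to the $i$th minimal parabolic, and its image consists of $s_i$-symmetric functions.

Let $\Sym=\prod_u\Sym_{d_u}$. A superscript on an operator names the side, or sides, on whose variables it acts. For a Young subgroup $Y\subseteq\Sym$ with longest element $\sigma_Y$, put
\[
K_Y=\sum_{\sigma\in Y}T^+_\sigma\,\tT^-_{\sigma_Y\sigma}.
\]

\begin{lemma}\label{lem:glue}
For every Laurent polynomial $F$ in the side variables,
\[
\rho(K_\Sym F)=\sum_{\sigma\in\Sym}\sigma(\Delta_B\,\rho_0F).
\]
Moreover, $K_Y$ is unchanged when $+$ and $-$ are exchanged.
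\end{lemma}

\begin{proof}
We may treat one vertex at a time and take $F=\alpha(x^+)\beta(x^-)$. Write $\sigma_0$ for the longest element of $\Sym_d$. The left side is $\sum_\sigma T_\sigma\alpha\cdot\sigma_0\tT_{\sigma_0\sigma}\beta$. Direct computation gives, for any $\alpha_1$ and $\beta_1$,
\[
T_i\alpha_1\cdot s_i\beta_1+\alpha_1\cdot s_i\tT_i\beta_1=(1+T_i)(\alpha_1\beta_1),
\qquad \sigma_0\tT_{d-i}=s_i\tT_is_i\sigma_0 .
\]
If $\sigma<s_i\sigma$, the terms indexed by $\sigma$ and $s_i\sigma$ add up to the first expression, with $\alpha_1=T_\sigma\alpha$ and $\beta_1=s_i\sigma_0\tT_{\sigma_0s_i\sigma}\beta$. Hence the sum is symmetric.

Expand it as $\sum c_{v,v'}(v\alpha)(v'\beta)$, with rational functions $c_{v,v'}$ independent of $\alpha$ and $\beta$. These coefficients are unique, by linear independence of distinct ring homomorphisms. So symmetry gives $c_{\sigma v,\sigma v'}=\sigma c_{v,v'}$. The term indexed by $\sigma$ involves only $v\le\sigma\le v'$ in Bruhat order. Thus $c_{\sigma_0,v'}=0$ for $v'\ne\sigma_0$, and $c_{\sigma_0,\sigma_0}$ is the leading coefficient $\sigma_0\Delta_B$ of $T_{\sigma_0}$. This proves the identity.

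For the last claim, the $R$-polynomials of \cite{KL79} satisfy $\tT_\sigma=\sum_v(-1)^{\ell(\sigma)-\ell(v)}R_{v,\sigma}T_v$ and $R_{v,\sigma_Y\sigma}=R_{\sigma,\sigma_Yv}$. So the coefficient of $T^+_\sigma T^-_v$ in $K_Y$ is symmetric in $\sigma$ and $v$.
\end{proof}

For Young subgroups $Y'\subseteq Y$, it follows that, with either choice of signs,
\begin{equation}\label{eq:factor}
K_Y=\Big(\sum_vT^\pm_v\,\tT^\mp_{\sigma_Yv\sigma_{Y'}}\Big)K_{Y'},
\end{equation}
where $v$ runs over the minimal coset representatives of $Y/Y'$. Note that $\sigma_Yv\sigma_{Y'}$ is again a minimal representative.

\begin{corollary}\label{cor:glue}
Let $P\subseteq GL$ be a standard parabolic subgroup with Young subgroup $Y$, and let $GL\times_PZ\to\Omega$ be bijective. Suppose $\mC(Z)=\rho_0\Phi$, where $\Phi$ is $Y$-symmetric on each side separately. If $K_\Sym=JK_Y$ for an operator $J$, then $\mC(\Omega)=\rho(J\Phi)$.
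\end{corollary}

\begin{proof}
Let $[Y]=\sum_{\sigma\in Y}q^{\ell(\sigma)}$, so that $K_Y\Phi=[Y]\Phi$. Lemma \ref{lem:glue}, applied to the blocks of $Y$ and to $F=1$, gives $\sum_{\sigma\in Y}\sigma\Delta_B=[Y]\Delta_P$. By the same lemma and \eqref{eq:ind},
\[
[Y]\,\rho(J\Phi)=\sum_{\sigma\in\Sym}\sigma(\Delta_B\mC(Z))=[Y]\mC(\Omega).\qedhere
\]
\end{proof}

\section{Computing motivic Chern classes of open quiver loci}

We give three formulas. The first reduces the problem to strata indexed by matchings, the second expands those strata in tiles, and the third is a closed form in types $A$ and $\widetilde A$.

\subsection{Component formula}
Let $V_{h,p}\subseteq V_h$ be the span of $e_1,\dots,e_p$. Each $\phi_h$ can be brought to a unique partial permutation matrix by independent changes of basis in its source and target that preserve these flags. We regard the nonzero entries as edges.

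Let $\phi\in X$ and $g'=h$. The position $(h,p)$ is a head exactly when $\im\phi_g$ meets $V_{h,p}\setminus V_{h,p-1}$. It fails to be a tail exactly when $\ker\phi_h$ meets this set. Since $\im\phi_g\subseteq\ker\phi_h$, the edges form a matching $m(\phi)$. Put
\[
O_m=\{\phi\in X:m(\phi)=m\},\qquad L_m=\mC(O_m).
\]
The set $O_m$ is invariant under the Borel subgroup of $\prod_hGL(V_h)$, and $L_m$ is taken in the side variables.

The \textbf{label} of a position is $(\mathrm{in},j)$ if it is a head whose tail is at $j$. It is $(\mathrm{out},j)$ if it is a tail whose head is at $j$, and it is $\circ$ otherwise. We order labels by
\[
(\mathrm{in},1)<(\mathrm{in},2)<\dots<\circ<(\mathrm{out},1)<(\mathrm{out},2)<\cdots.
\]
In this order they index the chain
\begin{equation}\label{eq:chain}
\phi_g(V_{g,1})\subseteq\phi_g(V_{g,2})\subseteq\dots\subseteq\ker\phi_h\subseteq\phi_h^{-1}(V_{h',1})\subseteq\phi_h^{-1}(V_{h',2})\subseteq\cdots,
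\end{equation}
whose first part is absent if no arrow arrives at $h$. The label of $(h,p)$ names the first member of the chain that meets $V_{h,p}\setminus V_{h,p-1}$.

On a fixed side, call $i$ an \textbf{ascent} or \textbf{descent} of $m$ if the labels at $i,i+1$ strictly increase or strictly decrease. Let $s_im$ be the matching with these two positions swapped.

\begin{lemma}\label{lem:hecke}
If $i$ is an ascent of $m$ on side $h$, then $T^h_iL_m=L_{s_im}$. If the labels at $i$ and $i+1$ are equal, then $L_m$ is $s_i$-symmetric on side $h$.
\end{lemma}

\begin{proof}
Fix $\phi$, and let $V_{h,i}$ vary through the lines of the plane $V_{h,i+1}/V_{h,i-1}$. Edges not touching $(h,i)$ or $(h,i+1)$ do not change. Form the chain \eqref{eq:chain} without using $V_{h,i}$; this omits something only if $g=h=h'$. The chain induces a fixed filtration of the plane, with two labels counted with multiplicity.

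These two labels can be equal only if both are $\circ$, since no position is both a head and a tail. In that case the matching is constant, so $O_m$ is invariant under the minimal parabolic. Otherwise the matching is determined by the order in which the two labels are assigned to $i$ and $i+1$, and exactly one line assigns them in increasing order. So if $i$ is an ascent, the induction of $O_m$ maps bijectively onto $O_m\sqcup O_{s_im}$. Hence $(1+T_i)L_m=L_m+L_{s_im}$.
\end{proof}

To \textbf{attempt} the swap $s_i$ means to perform it with probability $q$ if $i$ is an ascent, and with probability $1$ otherwise. Write $m^*$ for the random result. At an ascent, Lemma \ref{lem:hecke} gives $\tT_iL_m=L_{s_im}+(1-q)L_m$ and $\tT_iL_{s_im}=qL_m$. So for any scalars $f(m)$,
\begin{equation}\label{eq:attempt}
\tT_i\sum_mf(m)L_m=\sum_m\mathbb E[f(m^*)]\,L_m.
\end{equation}

\begin{definition}\label{def:sort}
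Fix a list $h_1,\dots,h_N$ that passes through all the sides $1+\sum_ud_u$ times. The \textbf{sorting process} maintains a matching and, for each vertex $u$, a partition of $\{1,\dots,d_u\}$ into intervals called \textbf{blocks}. The blocks are shared by both sides, and initially each vertex has one block. The \textbf{coarse label} of a position is its label with $j$ replaced by the block containing $j$.

At step $k$, put $h=h_k$. For each block at the vertex of $h$, let $c$ be its word of coarse labels on side $h$, computed at the start of the step. Then do the following.
\begin{enumerate}
\item Sort $c$ into weakly increasing order by a shortest sequence of adjacent swaps, and perform these swaps on side $h$.
\item Sort the reverse of $c$ in the same way, and attempt these swaps on side $\bar h$.
\item Cut the block into the maximal intervals on which the sorted word is constant.
\end{enumerate}
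After step $N$, glue the two sides of each vertex by reversing each block. Let $\pr_m(\s)$ be the probability that the process, started from $m$, ends in a lacing diagram with lace array $\s$.
\end{definition}

Any fixed rule for choosing the shortest sequences will do. Each $\pr_m(\s)$ is a sum of terms $q^a(1-q)^b$.

\begin{theorem}[Component formula]\label{thm:component}
For every string algebra and every lace array $\s$,
\[
\mC(\Omega^\circ_\s)=\sum_m\pr_m(\s)\,\rho(L_m).
\]
\end{theorem}

\begin{example}
Consider $\C\to\C^2\leftarrow\C$, and let $\s$ require both maps to be nonzero with the same image. Write $L_{ij}$ for the class of the matching with heads at positions $i$ and $j$ of the two middle sides. Start the list with the first of these sides. The matchings $12$ and $21$ always end with lace array $\s$, and $22$ never does. The matching $11$ does so when its one attempted swap fails. Thus $\mC(\Omega^\circ_\s)=\rho(L_{12}+L_{21}+(1-q)L_{11})$.
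\end{example}

\begin{proof}[Proof of Theorem \ref{thm:component}]
\emph{Step 1: canonical flags.}
For $\phi\in X$ we define partial flags $F^k$ at all vertices, starting from the trivial flags $F^0$. At step $k$, form the chain \eqref{eq:chain} on side $h_k$, using $F^{k-1}$ in place of the standard flags. At the vertex of $h_k$, insert between each two consecutive members $A\subset A'$ of $F^{k-1}$ the subspaces $A+(A'\cap C)$, for $C$ in the chain. This gives $F^k$.

The \textbf{record} of $\phi$ lists, for each step, each quotient $A'/A$, and each coarse label, the dimension of the corresponding new graded piece. The construction is $GL$-equivariant. Likewise, a run of the sorting process has a record, which lists the multiplicity of each coarse label in each block at each step.

We claim that two points of $X$ have the same record if and only if they have the same lace array. The construction commutes with direct sums. On string and band modules it produces only sums of the spaces attached to dots. By Theorem \ref{thm:class}, it therefore amounts to repeatedly splitting classes of dots, according to the direction of the edge on side $h_k$ and the class of the neighbor along that edge. Hence the record depends only on the lace array.

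Conversely, at most $\sum_ud_u$ steps split a class, so some full pass through the sides splits none. From then on, each class has on each side either no edges or a single neighboring class, to which it is matched bijectively. The classes thus form a lacing diagram, which is covered by the laces of $\phi$. This diagram and the sizes of the classes can be read from the record, and they determine the lace array.

\emph{Step 2: the locus as an induced space.}
Fix a record. It determines the blocks after each step $k$. Let $Y_k$ be their Young subgroup, and let $P$ be the parabolic subgroup for $Y_N$.

Let $M_k$ be the set of matchings with the following property for all $l\le k$: in each block of $Y_{l-1}$, the coarse labels on side $h_l$, computed with the blocks of $Y_{l-1}$, form the weakly increasing word prescribed by the record. Then $M_k$ is stable under $Y_k$ acting on any side. It is also stable under $Y_{k-1}$ acting on any side other than $h_k$.

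If $F^{k-1}$ consists of standard subspaces, then $F^k$ does too exactly when the coarse labels on side $h_k$ weakly increase in each block. By induction, $\phi$ has the given record and standard flags $F^N$ exactly when $m(\phi)\in M_N$.

A run of the process with the given record ends in $M_N$. By $Y_N$-stability, its final lacing diagram is obtained from some $m\in M_N$ by gluing equal positions. Placing identity maps along the edges gives a point of $O_m$, which has both the given record and the lace array of this diagram. So a run ends with lace array $\s$ exactly when it has the record of $\s$.

From now on we use the record of $\s$, and put $Z=\bigsqcup_{m\in M_N}O_m$. Since the flags are canonical, $GL\times_PZ\to\Omega^\circ_\s$ is bijective. We have $\mC(Z)=\rho_0\Phi_N$, where $\Phi_N=\sum_{m\in M_N}L_m$. By Lemma \ref{lem:hecke}, $\Phi_N$ is $Y_N$-symmetric on each side.

\emph{Step 3: the operators.}
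Put
\[
J_k=\sum_vT^{h_k}_v\,\tT^{\bar h_k}_{v^\dagger},\qquad v^\dagger=\sigma_{Y_{k-1}}v\,\sigma_{Y_k},
\]
where $v$ runs over the minimal representatives of $Y_{k-1}/Y_k$. Define $\Phi_{k-1}=J_k\Phi_k$. By \eqref{eq:factor} and Corollary \ref{cor:glue}, $\mC(\Omega^\circ_\s)=\rho(\Phi_0)$.

We claim that $\Phi_k=\sum_{m\in M_k}p^k_mL_m$, where $p^k_m$ is the probability that the process, resumed from $m$ after step $k$, completes the given record. This holds for $k=N$. Assume it for $k$.

The members of $M_{k-1}$ whose $k$th step agrees with the record are the matchings $vm$, where $m\in M_k$ and $v$ acts on side $h_k$. Each arises from a unique pair $(v,m)$. Starting from $vm$, operation (1) produces $m$. If $c_0$ is the sorted word, then $c=vc_0$ has blockwise reverse $v^\dagger c_0$. So operation (2) attempts the swaps of a reduced word for $v^\dagger$, read from the left, and these stay within $M_k$. By \eqref{eq:attempt},
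\[
\tT^{\bar h_k}_{v^\dagger}\Phi_k=\sum_{m\in M_k}p^{k-1}_{vm}L_m .
\]
Finally, each swap in passing from $m$ to $vm$ along a reduced word for $v$ occurs at a strict ascent of the coarse labels. So $T^{h_k}_vL_m=L_{vm}$ by Lemma \ref{lem:hecke}. Summing over $v$ proves the claim for $k-1$. The case $k=0$ is the theorem.
\end{proof}

\subsection{Chained generic pipe dream formula}
We use the tiles of \cite{KZJ25,E25}. Pipes enter a tile from the east or north and leave to the south or west. A tile is \textbf{straight} if it is a cross or a single horizontal or vertical segment. It is \textbf{turning} if it is a bump, joining east to south and north to west, or one of the two elbows of a bump. Otherwise it is \textbf{blank}.

\begin{definition}
For each side $h$, take a rectangle with $d_h$ rows, numbered from bottom to top, and $d_{h'}$ columns, numbered from left to right. It has no columns if no arrow leaves $h$. A \textbf{chained generic pipe dream} (CGPD) $\delta$ is a tiling of these rectangles such that
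\begin{enumerate}
\item a pipe enters every row from the east, and none enters from the north;
\item whenever a pipe leaves rectangle $h$ at the south end of column $j$, some pipe leaves rectangle $h'$ at the west end of row $j$.
\end{enumerate}
The two pipes in (2) are \textbf{joined}, and the second is called \textbf{returning}. If they entered in rows $p$ and $p'$, we draw an edge from $(h,p)$ to $(h',p')$. These edges form a matching $m(\delta)$.
\end{definition}

Condition (2) is the diagrammatic form of $\im\phi_h\subseteq\ker\phi_{h'}$. For a quiver without relations, it holds automatically.

\begin{definition}
In each rectangle, color the non-returning pipes $1,2,\dots$ in the order of the rows in which they enter. A returning pipe joined to a pipe of color $k$ has color $\bar k$, and empty edges of tiles have color $\varnothing$. We use two total orders:
\[
1<2<\dots<\varnothing<\dots<\bar2<\bar1,\qquad\qquad
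\bar1\prec\bar2\prec\dots\prec1\prec2\prec\dots\prec\varnothing .
\]
The tile in row $p$ and column $j$ of rectangle $h$ has the variables $w$ and $z$ of \eqref{eq:weight}. If its east color is $c$ and its north color is $c'$, its weight is
\begin{equation}\label{eq:tile}
\begin{cases}
1-qz&\text{if }c=c',\\
1-z&\text{if it is straight and }c\prec c',\\
q(1-z)&\text{if it is straight and }c\succ c',\\
(1-q)z&\text{if it is turning and }c<c',\\
1-q&\text{if it is turning and }c>c'.
\end{cases}
\end{equation}
The weight $\wt(\delta)$ is the product of the weights of all tiles.
\end{definition}

\begin{theorem}[CGPD formula for string algebras]\label{thm:cgpd}
For every string algebra and every lace array $\s$,
\[
\mC(\Omega^\circ_\s)=\sum_\delta\pr_{m(\delta)}(\s)\,\rho(\wt(\delta)),
\]
where the sum is over all CGPDs for the given dimension vector.
\end{theorem}

Every factor in this formula is nonnegative when $q$ and all the $z$ lie in $[0,1]$.

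\begin{example}
Consider the $2\times2$ matrices of rank one and square zero. Here $Q$ is a loop with both ends on one side, so there is a single $2\times 2$ rectangle. The other side has no edges, so sorting does not change the laces. Three CGPDs contribute. Writing $z_{pj}$ for the variable in row $p$ and column $j$, their weights are
\begin{gather*}
(1-z_{11})(1-z_{12})(1-z_{22})(1-q)z_{21},\qquad
(1-z_{21})(1-z_{22})(1-qz_{11})(1-q)z_{12},\\
(1-z_{12})(1-z_{22})(1-q)^2z_{11}.
\end{gather*}
The lowest term of their sum is $2\hbar t^2(t+\hbar)$. Its $\hbar^2$ coefficient $2t^2$ is the class of the nilpotent cone.
\end{example}

Theorem \ref{thm:cgpd} follows from Theorem \ref{thm:component} and the next proposition.

\begin{proposition}\label{prop:tiles}
For every matching $m$, we have $L_m=\sum_{m(\delta)=m}\wt(\delta)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Yang--Baxter equation.}
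View a tile as an operator $R(z)$ taking the pair (east color, north color) to the pair (south color, west color), with entries \eqref{eq:tile}. If $\prec$ is replaced by $<$, then $R(z)=(1-q)z+(1-z)\tau$. Here $\tau$ fixes $(c,c)$, and for $c<c'$ it sends
\[
(c,c')\mapsto(c',c),\qquad (c',c)\mapsto q\,(c,c')+(1-q)(c',c).
\]
This is the standard action of the Hecke algebra on words, with $\tau^2=(1-q)\tau+q$, and $R$ is the stochastic $R$-matrix \cite{BW22}. It satisfies
\[
R_1(a)R_2(ab)R_1(b)=R_2(b)R_1(ab)R_2(a).
\]
Our $R$ is conjugate to this one by the diagonal operator multiplying a word $c$ by $q^{\iota(c)}$, where $\iota(c)$ counts the pairs $i<j$ with $c_i\succ c_j$ and $c_i<c_j$. So it satisfies the same equation. When neither input color is barred, the two orders agree, and the entries of $R(z)$ with that input sum to $1-qz$.

Let $\RR(E;S,W)$ be the total weight of the colorings of one rectangle with empty north side and with east, south, and west words $E,S,W$. Treat its row and column variables as independent. Passing $R(\xi)$ along two adjacent rows, or two adjacent columns, gives
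\begin{align}
\sum_{E'}R(\xi)^E_{E'}\,\RR(E';S,W)&=\sum_{W'}\big(s_i\RR(E;S,W')\big)\,R(\xi)^{W'}_W,\label{eq:row}\\
\sum_{S'}\RR(E;S',W)\,R(\xi)^{S'}_S&=(1-q\xi)\,s_i\RR(E;S,W).\label{eq:col}
\end{align}
Upper indices of $R$ are inputs. In \eqref{eq:row}, $R$ acts on the letters in places $(i,i+1)$, and $s_i$ and $\xi=e^{x_i-x_{i+1}}$ refer to the row variables. In \eqref{eq:col}, $R$ acts on the letters in places $(i+1,i)$, in that order, and $s_i$ and $\xi$ refer to the column variables.

\emph{Step 2: the recursion.}
Define $\pi(\bar k)=k$, and $\pi(c)=\varnothing$ for unbarred $c$, including $c=\varnothing$. For a family $E=(E^h)$ of east words, let
\[
\Lambda(E)=\sum\prod_h\RR(E^h;S^h,W^h),
\]
summed over all south and west words with $S^h=\pi(W^{h'})$. A matching $m$ determines the east colors $E(m)$ of its CGPDs, and $\Lambda(E(m))$ is the sum in the proposition.

Fix a side $h=g'$. We claim that
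\begin{equation}\label{eq:exchange}
\sum_{E'}R(\xi)^E_{E'}\Lambda(E')=(1-q\xi)\,s_i\Lambda(E),
\end{equation}
where $R$ acts on $E^h$ and $s_i$ acts on the variables of side $h$. After applying \eqref{eq:row} to rectangle $h$, it remains to check in rectangle $g$ that
\[
\sum_WR(\xi)^{W'}_W\,\RR(E^g;\pi W,W^g)=(1-q\xi)\,s_i\RR(E^g;\pi W',W^g).
\]
If neither $W'_i$ nor $W'_{i+1}$ is barred, then $\pi W=\pi W'$ and the entries of $R$ sum to $1-q\xi$. In this case $\RR$ is $s_i$-symmetric by \eqref{eq:col}, so the identity holds. Otherwise, on these two letters $\pi$ reverses $<$ and preserves $\prec$. By \eqref{eq:tile}, $R(\xi)^{W'}_W$ then equals the entry of $R(\xi)$ with input $(\pi W_{i+1},\pi W_i)$ and output $(\pi W'_{i+1},\pi W'_i)$. So the identity is \eqref{eq:col}. The argument includes the case $g=h$, since row and column variables were independent.

Suppose $E^h_i$ is barred and $E^h_i\prec E^h_{i+1}$, so that $E^h_i>E^h_{i+1}$. Then \eqref{eq:exchange} reads
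\[
(1-q)\Lambda(E)+(1-\xi)\Lambda(s_iE)=(1-q\xi)s_i\Lambda(E),
\]
that is, $\Lambda(s_iE)=T_i\Lambda(E)$. If $E=E(m)$, the hypothesis says that $(h,i)$ is a head and $i$ is an ascent. The swap preserves the relative order of the positions that are not heads, so $s_iE=E(s_im)$. By Lemma \ref{lem:hecke}, the $L_m$ obey the same recursion. Induction on the number of $\prec$-inversions in the east words reduces us to the following case.

\emph{Step 3: the base case.}
Suppose that on every side the heads come first, in the order of their tails. On side $h$, let $k(p)$ be the number of tails below position $p$. Then $O_m$ is defined by
\[
\phi_h(e_p)\in V_{h',k(p)+1}\setminus V_{h',k(p)}\ \text{ if $p$ is a tail},\qquad
\phi_h(e_p)\in V_{h',k(p)}\ \text{ otherwise}.
\]
The equations of $X$ hold automatically, because $k(p)=0$ at heads. So $O_m$ is a product of copies of $\{0\}$, $\C^\times$, and $\C$.

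Now consider a CGPD with matching $m$. The returning pipes enter in the lowest rows, must leave to the west, and cannot move up. So they all run straight. By condition (2), the pipe entering at a tail $p$ must leave in column $k(p)+1$.

We show by induction on $p$ that the tiles $(p,j)$ with $j>k(p)$ are straight, except for a turning tile at $j=k(p)+1$ when $p$ is a tail. By induction, all lower tiles in these columns are straight. So if the pipe of row $p$ first turns in such a column, it leaves to the south there. If it passes all these columns, it cannot return to them. This forces the stated tiles.

In each forced tile, the east color precedes the north color in $\prec$, and also in $<$ if the tile is turning. So the straight ones have weight $1-z$ and the turning ones have weight $(1-q)z$. The remaining tiles, with $j\le k(p)$, may be filled arbitrarily, and they contain no barred colors. Summing over them one at a time, from downstream to upstream, gives $1-qz$ for each. By \eqref{eq:line}, the total is $\mC(O_m)$.
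\end{proof}

\begin{corollary}[CGPD formula for CSM classes]\label{cor:csm}
For every string algebra and every lace array $\s$,
\[
\csm(\Omega^\circ_\s)=\sum_{\delta:\ \s(m(\delta))=\s}\rho\Big(\prod_{\text{straight}}w\prod_{\text{turning}}\hbar\prod_{\text{blank}}(w+\hbar)\Big).
\]
\end{corollary}

\begin{proof}
At $q=1$ every attempted swap succeeds. Both sides are then sorted stably, so glued positions remain glued and the lacing diagram is unchanged up to isomorphism. Thus $\pr_m(\s)$ becomes $1$ if $\s(m)=\s$, and $0$ otherwise. Now take lowest terms in Theorem \ref{thm:cgpd}.
\end{proof}

For an equioriented type $A$ quiver this is \cite[Theorem 5.12]{E25}, except that Elkin combines the cross and the bump when two pipes end in the same rectangle.

\subsection{Colored formula in types $A$ and $\widetilde A$}
Let $Q$ have vertex set $\Z/n$, with arrow $i$ joining $i$ and $i+1$. Call it \textbf{forward} if it points from $i$ to $i+1$, and \textbf{backward} otherwise. Type $A$ is the case in which some $d_i$ is zero. Attach arrow $i$ to the sides $i^-$ and $(i+1)^+$, so that $X=Hom$.

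\begin{definition}
Rectangle $i$ has a row for each basis vector of $V_i$ and a column for each basis vector of $V_{i+1}$. If arrow $i$ is forward, number the rows from top to bottom and the columns from left to right. If it is backward, reverse both numberings. Each tile has the variable $z$ of the corresponding matrix entry, written in the characters of $GL$.

Tile the rectangles so that a pipe enters every row from the east and none enters from the north. A pipe leaving rectangle $i$ at the south end of column $j$ continues into row $j$ of rectangle $i+1$. The \textbf{age} of a pipe, on each passage through a rectangle, is the number of passages it has already made. It is $\infty$ on a closed loop, and empty edges have age $-1$. The tiling is a \textbf{colored CGPD} if pipes of equal age never cross. Its pipes form laces, with one dot for each row, and so it has a lace array.

In rectangle $i$, order the ages as colors by the following rule. For ages $k<l$, the age $k$ is the larger color exactly when arrows $i$ and $i-k-1$ are both forward or both backward. Define $\wt(\delta)$ by \eqref{eq:tile}, using this order for both $<$ and $\prec$.
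\end{definition}

\begin{theorem}[Colored CGPD formula]\label{thm:colored}
For a quiver of type $A$ or $\widetilde A$ in any orientation,
\[
\mC(\Omega^\circ_\s)=\sum_\delta\wt(\delta),
\]
where the sum is over the colored CGPDs with lace array $\s$.
\end{theorem}

\begin{proof}
Carry out Steps 1 and 2 of the proof of Theorem \ref{thm:component} using only the sides $u^+$. Two dots at a vertex then end in the same class exactly when they have the same age, meaning that their laces extend equally far in the direction of decreasing indices. The numbers of dots of each age at each vertex determine the lace array, so the record still does.

At vertex $i$, the class of age $k$ lies above the classes of greater age exactly when arrow $i-k-1$ is forward. For $k=0$ this is the order $\mathrm{in}<\circ<\mathrm{out}$. For $k>0$ the order is inherited from vertex $i-1$.

The set $M_N$ consists of the matchings that join each position of age $k+1$ on side $(i+1)^+$ to a position of age $k$ on side $i^-$, and that leave the positions of age $0$ on the $+$ sides unmatched. Hence $\Phi_N$ is a product of one factor for each arrow.

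Suppose first that arrow $i$ is forward. Use the row numbering of Proposition \ref{prop:tiles}, and put $\RR(E;S)=\sum_W\RR(E;S,W)$ for words without bars. Equations \eqref{eq:row} and \eqref{eq:col} give
\begin{equation}\label{eq:two}
\RR(s_jE;S)=\tT_j\RR(E;S)\ \text{ if }E_j<E_{j+1},\qquad
\RR(E;s_jS)=T_j\RR(E;S)\ \text{ if }S_j<S_{j+1}.
\end{equation}
The first operator acts on row variables and the second on column variables.

For $E=(1,2,\dots,d_i)$, Proposition \ref{prop:tiles} says that $\RR(E;S)$ is the class $L_m$ for this one arrow, where head $j$ has tail $S_j$. Merging colors by a weakly increasing map commutes with $R(z)$, since the two weights for a merged pair sum to $1-qz$. Therefore the factor of $\Phi_N$ for arrow $i$ is $\RR(E^0;S^0)$. Here $E^0$ is the sorted word of ages at vertex $i$, and $S^0$ is the sorted word of ages at vertex $i+1$, each decreased by one.

If arrow $i$ is backward, apply the same argument to the transposed matrix. Passing to dual flags reverses the positions on both sides and the order of the classes, and it exchanges $T_j$ with $T_{d-j}$ on a side of dimension $d$. These are the reversals in the definition of colored CGPDs.

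Now apply Corollary \ref{cor:glue} with $J=\sum_vT_v^+\tT^-_{\sigma_\Sym v\sigma_{Y_N}}$. By \eqref{eq:two}, the term indexed by $v$ rearranges the word of ages on each $+$ side by $v$, and puts the reverse of that word on the $-$ side. After $\rho$, each basis vector has the same age as a column and as a row. So $\mC(\Omega^\circ_\s)$ is the total weight of all such colorings, with the numbers of rows of each age prescribed by $\s$. Draw a bump wherever two equal nonempty colors meet. Tracing pipes backward shows that the colors are then the true ages, so these colorings are exactly the colored CGPDs with lace array $\s$.
\end{proof}

\section{Failure of positivity outside string algebras}

Now let $Q$ be any finite quiver and $Hom$ its space of representations of some dimension vector. We work equivariantly for the maximal torus of $GL$ together with the torus rescaling the arrows. Write $w_\epsilon$ for the weight of a matrix entry $\epsilon$.

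Call a class \textbf{tile-positive} if it is a nonnegative linear combination of the products
\[
\hbar^{|A|}\prod_{\epsilon\notin A}w_\epsilon,
\]
where $A$ runs over sets of matrix entries. Any sum over diagrams having one tile of weight $w$, $\hbar$, or $w+\hbar$ for each entry is tile-positive. This includes the classes in Corollary \ref{cor:csm}. A positive formula for $\mC$ with the weights \eqref{eq:tile} would also give a tile-positive CSM class.

\begin{theorem}\label{thm:sharp}
Let $I\subseteq\C Q$ be generated by paths of length at least two. If $\C Q/I$ is not a string algebra, then it has a five-dimensional module whose orbit is invariant under rescaling the arrows and has a CSM class that is not tile-positive. In particular, this holds with $I=0$ for every connected quiver not of type $A$ or $\widetilde A$.
\end{theorem}

\begin{proof}
\emph{Step 1: type $D_4$.}
Give $D_4$ any orientation, with $\C^2$ at the center and $\C$ at each leaf. Each nonzero arrow determines a line in $\C^2$, namely its image or its kernel. The open orbit $U$ is the set where all three arrows are nonzero and the three lines are distinct.

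Let $\alpha=x_1-x_2$, where $x_1,x_2$ are the characters at the center. The two entries of arrow $j$ have weights $\eta_j\pm\alpha/2$, and $\alpha,\eta_1,\eta_2,\eta_3$ are linearly independent. For a nonempty set $J$ of arrows, consider the locus in the corresponding factors of $Hom$ where these arrows are nonzero and determine the same line. By the lowest term of \eqref{eq:ind}, its CSM class is $\hbar^{|J|}G_J$, where
\[
G_J=\Big(1+\frac\hbar\alpha\Big)\prod_{j\in J}\Big(\eta_j+\frac\alpha2\Big)+\Big(1-\frac\hbar\alpha\Big)\prod_{j\in J}\Big(\eta_j-\frac\alpha2\Big).
\]
Explicitly,
\begin{gather*}
G_j=2\eta_j+\hbar,\qquad G_{jk}=2\eta_j\eta_k+\tfrac12\alpha^2+\hbar(\eta_j+\eta_k),\\
G_{123}=2\eta_1\eta_2\eta_3+\tfrac12\alpha^2(\eta_1+\eta_2+\eta_3)+\hbar\big(\eta_1\eta_2+\eta_1\eta_3+\eta_2\eta_3+\tfrac14\alpha^2\big).
\end{gather*}
Inclusion--exclusion gives
\[
\csm(U)=\hbar^3\big(G_1G_2G_3-G_{12}G_3-G_{13}G_2-G_{23}G_1+2G_{123}\big)=\hbar^4(\hbar^2-\alpha^2).
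\]
At $\hbar=1$ and $\alpha=\eta_j=2$, all six weights are positive but this class equals $-3$. So it is not tile-positive.

\emph{Step 2: embedding $D_4$.}
Since $\C Q/I$ is not a string algebra, some vertex has three incoming arrows, or three outgoing arrows, or two arrows in one direction and one in the other such that both compositions lie outside $I$. This defines a map from an oriented $D_4$ to $Q$.

Push a point of $U$ forward along this map, taking direct sums of the spaces lying over each vertex. The result is a five-dimensional $\C Q/I$-module. Its orbit $\mathcal O$ is invariant under rescaling the arrows, because $U$ is.

Choose generic integers $n_a$ for the arrows of $Q$. Give the central space degree $0$. Give a leaf degree $-n_a$ if its arrow $a$ is incoming, and degree $n_a$ if it is outgoing. Let $\gamma$ be the one-parameter subgroup of the torus that acts with weight $n_a+i-j$ on an entry of arrow $a$ from degree $i$ to degree $j$. By genericity, the fixed entries are exactly the six entries of the $D_4$ representation. The centralizer $GL^\gamma$ is the base change group of $D_4$.

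We claim that $\mathcal O^\gamma=U$. The set $\mathcal O^\gamma$ is locally closed and contains $U$, so it is open in $Hom^\gamma$. For $\psi\in\mathcal O^\gamma$ we thus have $Hom^\gamma\subseteq T_\psi\mathcal O=\mathfrak{gl}\cdot\psi$. Taking $\gamma$-invariants gives $Hom^\gamma=\mathfrak{gl}^\gamma\cdot\psi$. So the $GL^\gamma$-orbit of $\psi$ is open, and $\psi\in U$.

\emph{Step 3: passing to the fixed locus.}
Shift the equivariant parameters by $\lambda\gamma$, for a scalar $\lambda$. For any invariant constructible set $Z$,
\begin{equation}\label{eq:limit}
\lim_{\lambda\to\infty}\frac{\csm(Z\subseteq Hom)}{\prod_{\epsilon\text{ not fixed}}w_\epsilon}=\csm(Z^\gamma\subseteq Hom^\gamma).
\end{equation}
To see this, write the characteristic function of $Z$ as an integer combination of pushforwards of the function $1$ under proper equivariant maps from smooth varieties. Localize each term to its $\gamma$-fixed locus. Each normal Chern root $\nu$ contributes a factor $(\nu+\hbar)/\nu$, which tends to $1$. The fiber over a fixed point has the same Euler characteristic as its $\gamma$-fixed locus, and \eqref{eq:limit} follows.

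Under the same operation, $\hbar^{|A|}\prod_{\epsilon\notin A}w_\epsilon$ tends to zero unless all entries in $A$ are fixed. In that case it becomes the corresponding product for $Hom^\gamma$. So if $\csm(\mathcal O)$ were tile-positive, $\csm(U)$ would be too, contradicting Step 1.
\end{proof}

\begin{thebibliography}{AMSS24}

\bibitem[AMSS24]{AMSS24} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann, and C. Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem[BBHS25]{BBHS25} B. Brubaker, D. Bump, A. Hardt, and H. Spink, \emph{Lattice models for double Whittaker polynomials and motivic Chern classes}, arXiv:2509.17312.

\bibitem[BF99]{BF99} A. S. Buch and W. Fulton, \emph{Chern class formulas for quiver varieties}, Invent. Math. 135 (1999).

\bibitem[BR87]{BR87} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987).

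\bibitem[BR07]{BR07} A. S. Buch and R. Rim\'anyi, \emph{A formula for non-equioriented quiver orbits of type $A$}, J. Algebraic Geom. 16 (2007).

\bibitem[BSY10]{BSY10} J.-P. Brasselet, J. Sch\"urmann, and S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem[BW22]{BW22} A. Borodin and M. Wheeler, \emph{Colored stochastic vertex models and their spectral theory}, Ast\'erisque 437 (2022).

\bibitem[CB18]{CB18} W. Crawley-Boevey, \emph{Classification of modules for infinite-dimensional string algebras}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[E25]{E25} M. Elkin, \emph{Three formulas for CSM classes of open quiver loci}, arXiv:2511.17723.

\bibitem[E26]{E26} M. Elkin, \emph{Four formulas for CSM classes of open quiver loci in arbitrary orientation}, arXiv:2612.03952.

\bibitem[FRW21]{FRW21} L. M. Feh\'er, R. Rim\'anyi, and A. Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, Proc. Lond. Math. Soc. 122 (2021).

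\bibitem[GP68]{GP68} I. M. Gelfand and V. A. Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys 23 (1968).

\bibitem[HN14]{HN14} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014).

\bibitem[KKR19]{KKR19} R. Kinser, A. Knutson, and J. Rajchgot, \emph{Three combinatorial formulas for type $A$ quiver polynomials and $K$-polynomials}, Duke Math. J. 168 (2019).

\bibitem[KL79]{KL79} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem[KMS06]{KMS06} A. Knutson, E. Miller, and M. Shimozono, \emph{Four positive formulae for type $A$ quiver polynomials}, Invent. Math. 166 (2006).

\bibitem[KZJ21]{KZJ21} A. Knutson and P. Zinn-Justin, \emph{Schubert puzzles and integrability II: multiplying motivic Segre classes}, arXiv:2102.00563.

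\bibitem[KZJ25]{KZJ25} A. Knutson and P. Zinn-Justin, \emph{Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson classes}, S\'em. Lothar. Combin. 93B (2025).

\bibitem[Mac74]{Mac74} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974).

\bibitem[Ohm06]{Ohm06} T. Ohmoto, \emph{Equivariant Chern classes of singular algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc. 140 (2006).

\bibitem[R20]{R20} R. Rim\'anyi, \emph{Motivic characteristic classes in cohomological Hall algebras}, Adv. Math. 360 (2020).

\bibitem[RW21]{RW21} P. Rudnicki and A. Weber, \emph{Characteristic classes of Borel orbits of square-zero upper-triangular matrices}, arXiv:2108.03598.

\bibitem[SXZ26]{SXZ26} C. Su, R. Xiong, and C. Zhong, \emph{Motivic Chern classes of open projected Richardson varieties and of affine Schubert cells}, arXiv:2603.07269.

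\end{thebibliography}

\end{document}
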